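\documentclass[a4paper,10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amsthm,amsmath,amsfonts,amssymb}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{maintheorem}{Main Theorem}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\CR}{\widetilde{CR}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\Conj}{\mathrm{Conj}}
\newcommand{\As}{\mathrm{As}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Ver}{\mathrm{Ver}}
\newcommand{\aug}{\mathrm{aug}}
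\newcommand{\sgn}{\mathrm{sgn}}

\title{On the Zinbiel structure of rack cochains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
S. Covez proved that rack cochains form a differential graded \textit{dendriform} algebra, and later that rack cohomology is a \textit{Zinbiel} algebra, in agreement with conjectures of J.-L. Loday. We determine how commutative this structure is on cochains. Over $\Z$ it extends to an action of the dendriform version of an $E_2$-operad. Over a $\Q$-algebra it is naturally quasi-isomorphic to an explicit, strict, differential graded Zinbiel algebra, and the morphism from group cochains is represented by a morphism of commutative algebras. Over any other ring the extension to $E_3$ already fails for some finite group, even up to quasi-isomorphism.
\end{abstract}

\section*{Introduction}

\paragraph{Problems and results.}
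The Leibniz cochain complex of a Lie algebra is a differential graded (dg) Zinbiel algebra \cite{Lod95}, and J.-L. Loday conjectured that groups have a Leibniz (co)homology with similar properties \cite{Lod03}. In \cite{Cov12}, S. Covez proposed rack cohomology for this role. Let $k$ be a commutative ring and let $\CR(X,k)$ be the complex of cochains of positive degree on a rack $X$. Covez proved that:
\begin{enumerate}
\item $\CR(X,k)$ is a dg dendriform algebra for two products $\succ$ and $\prec$,
\item for a group $G$ there is a morphism $S$ of dg associative algebras from the cochains of $G$ to the cochains of its conjugation rack $\Conj(G)$.
\end{enumerate}
A dendriform algebra is Zinbiel when $a\succ b=(-1)^{|a||b|}b\prec a$. This identity fails for rack cochains, but it holds in cohomology \cite{Cov14,CFLM}. So we may ask whether $\CR(X,k)$ can be replaced by a strict dg Zinbiel algebra, as for Lie algebras, and if not, how far the identity can be made homotopy coherent.

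The natural scale for this question is a sequence of operads $\cD_1\to\cD_2\to\dots\to\cD_\infty$ going from homotopy dendriform algebras to homotopy Zinbiel algebras, as suggested in \cite[\S 9]{Lod12}. We take for $\cD_n$ the splitting, in the sense of \cite{BBGN,PBG}, of a cofibrant $E_n$-operad. The answer is then the following.

\begin{maintheorem}
Let $k$ be a non-zero commutative ring and $1\leq n\leq\infty$. The following conditions are equivalent.
\begin{enumerate}
\item[(i)] Either $n\leq 2$, or $k$ contains $\Q$.
\item[(ii)] For every rack $X$, the dendriform algebra $\CR(X,k)$ is naturally quasi-isomorphic, as a $\cD_1$-algebra, to a $\cD_n$-algebra.
\item[(iii)] For every finite group $G$, the algebra $\CR(\Conj(G),k)$ is quasi-isomorphic, as a homotopy associative algebra, to a $\cD_n$-algebra.
\end{enumerate}
\end{maintheorem}

Each part is proved in a more precise form.
\begin{enumerate}
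\item Over any ring, $\cD_2$ acts on the complex $\CR(X,k)$ itself, and the action extends Covez's products (Theorem \ref{thm:E2}).
\item If $\Q\subseteq k$, the polynomial differential forms on the extended rack space are a strict dg Zinbiel algebra, joined to $\CR(X,k)$ by three natural quasi-isomorphisms of dg dendriform algebras (Theorem \ref{thm:Zinbiel}).
\item The morphism $S$ is represented by a morphism of $E_2$-algebras over any ring, and by a morphism of strictly commutative algebras with values in the Zinbiel model if $\Q\subseteq k$ (Theorem \ref{thm:S}).
\item If $p$ is an odd prime which is not invertible in $k$, then no finite group with a non-abelian $p$-quotient has a $\cD_3$-model. For $p=2$ a group of order $64$ has none (Theorem \ref{thm:no}). A finite nilpotent group $G$ of odd order has a Zinbiel model over $k$ if and only if $|G/Z(G)|$ is invertible in $k$ (Corollary \ref{cor:nilpotent}).
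\end{enumerate}
We do not obtain such a criterion for each individual finite group.

\paragraph{Products on rack cohomology.}
The cup product of the rack space was studied by F. Clauwens \cite{Cla}. After \cite{Cov12}, Covez proved the Zinbiel identity in (co)homology by acyclic models \cite{Cov14}. Covez, M. Farinati, V. Lebed and D. Manchon then gave an explicit homotopy between $a\succ b$ and $\pm b\prec a$ \cite{CFLM}. These are the closest results to ours. They provide the first homotopy, whereas the Main Theorem is about all the higher ones. More recently T. Nosaka showed that the rack cohomology of a finite connected quandle is a free Zinbiel algebra at the primes not dividing the order of a stabilizer \cite{Nos26}. This too is a statement about cohomology.

\paragraph{The role of the circle.}
R. Fenn, C. Rourke and B. Sanderson constructed a map $B_XX\times S^1\to BX$, where $BX$ is the rack space and $B_XX$ the extended rack space, and showed that it identifies their homologies up to a shift \cite[Theorem 5.14]{FRS}. Our positive results come from using this map multiplicatively: any splitting of the operations on a model for the cochains of the circle induces a splitting for every rack (Proposition \ref{prop:circle}). Over $\Q$ the circle has the model $\Q\oplus\Q\,dt$. Over $\Z$ we use the computation of its cochains by C. Berger and B. Fresse \cite{BF}, and an observation of M. Mandell recorded in \cite{Fr11}. The threshold in the Main Theorem resembles the one found by G. Heuts and M. Land for the formality of cochains on spheres \cite{HL}. However, condition (iii) allows structures which have nothing to do with the usual $E_\infty$-structure on cochains, so Steenrod operations do not suffice to exclude them.

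\vskip 0.2cm
The article has six sections.

\paragraph{Section 1: Dendriform algebras over an operad.} We recall the splitting of operads and the Barratt--Eccles operads, and we fix the operads $\cD_n$.

\paragraph{Section 2: Racks and interval algebras.} We attach a cochain algebra of a rack to each algebraic model of the interval, and we reduce the splitting problem to the circle.

\paragraph{Sections 3, 4 and 5: The structures.} These contain the integral structure, the rational Zinbiel model and the comparison with group cochains.

\paragraph{Section 6: An obstruction in positive characteristic.} A $\cD_3$-model produces nilpotent derivations of the group algebra of a finite $p$-group. We show by a transfer argument that they cannot exist, and we deduce the Main Theorem.

\section{Dendriform algebras over an operad}

\paragraph{Conventions.}
Complexes are $\Z$-graded complexes of $k$-modules with differential of degree $1$, and we use the Koszul sign rule. Operads are dg operads with $\cP(0)=0$ and $\cP(1)=k$. Algebras have no unit unless we say so. Two algebras are \textit{quasi-isomorphic} if they are joined by a zigzag of quasi-isomorphisms.

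\paragraph{Splitting of an operad.}
A \textit{$\cP$-dendriform algebra} is a $\cP$-algebra $B$ together with a $\cP$-algebra structure on the sum $B[\eps]=B\oplus B\eps$ of two copies of the complex $B$, such that:
\begin{enumerate}
\item[(a)] $B$ is a subalgebra, and the operations are homogeneous when $B$ has weight $0$ and $B\eps$ has weight $1$ (so they vanish as soon as two inputs are in $B\eps$),
\item[(b)] the map $j:B\to B[\eps]$, $j(b)=b+b\eps$, is a morphism of $\cP$-algebras.
\end{enumerate}
By (a), multiplying $\eps$ by a scalar is an endomorphism of $B[\eps]$. Hence all the maps
\begin{equation}\label{eq:jlambda}
j_\lambda:B\to B[\eps],\qquad j_\lambda(b)=b+\lambda\, b\eps\qquad(\lambda\in k)
\end{equation}
are morphisms of $\cP$-algebras.

For $w\in\cP(r)$ write $w(b_1,\dots,b_i\eps,\dots,b_r)=w^{(i)}(b_1,\dots,b_r)\eps$. Condition (b) says that $w=w^{(1)}+\dots+w^{(r)}$ on $B$. Thus $\cP$-dendriform algebras are the algebras over an operad $\Sp(\cP)$ generated by the $w^{(i)}$, which is functorial in $\cP$. This is the \textit{splitting} of $\cP$ (cf. \cite{BBGN,PBG}).

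\begin{example}\label{ex:split}
Associative and commutative algebras.
\begin{itemize}
\item For $\cP=\mathcal{A}s$ put $a(b\eps)=(a\succ b)\eps$ and $(a\eps)b=(a\prec b)\eps$. Then (b) says that $ab=a\succ b+a\prec b$, and the associativity of $B[\eps]$ amounts to
$$
a\succ(b\succ c)=(ab)\succ c,\qquad (a\succ b)\prec c=a\succ(b\prec c),\qquad (a\prec b)\prec c=a\prec(bc).
$$
So $\Sp(\mathcal{A}s)=\mathcal{D}end$.
\item The algebra $B[\eps]$ is commutative if and only if $a\succ b=(-1)^{|a||b|}b\prec a$. So $\Sp(\mathcal{C}om)=\mathcal{Z}inb$.
\item Every associative algebra is dendriform for $a\succ b=ab$ and $a\prec b=0$. We call this the \textit{left structure}. It is functorial.
\end{itemize}
\end{example}

\paragraph{The Barratt--Eccles operads.}
We follow \cite{BF}. The complex $\cE_\infty(r)$ is spanned in degree $-d$ by the sequences $(w_0,\dots,w_d)$ of permutations of $\{1,\dots,r\}$, a sequence with two equal consecutive terms being zero. The suboperad $\cE_n$ is spanned by the sequences along which the relative order of any two letters changes at most $n-1$ times. It is a chain model of the little $n$-cubes operad. We have $\cE_1=\mathcal{A}s$, and there is a quasi-isomorphism $\cE_\infty\to\mathcal{C}om$.

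These operads extend to arity zero by $\cE_n(0)=k$, and algebras over the extension are called \textit{unital}. An augmented unital algebra with augmentation ideal $B$ is the algebra $B_+=k\oplus B$ obtained by adjoining a unit. The diagonal
\begin{equation}\label{eq:diag}
\Delta(w_0,\dots,w_d)=\sum_{i=0}^d(w_0,\dots,w_i)\otimes(w_i,\dots,w_d)
\end{equation}
is a coassociative and counital morphism of operads. Therefore unital $\cE_n$-algebras have an associative tensor product, with unit $k$.

\paragraph{The operads $\cD_n$.}
Let $\cQ_n=\mathrm{Cobar}(\mathrm{Bar}\,\cE_n)\to\cE_n$ be the standard cofibrant resolution (cf. \cite{Fr04}), and put
$$
\cD_n:=\Sp(\cQ_n),\qquad 1\leq n\leq\infty .
$$
By a \textit{homotopy associative algebra} we mean a $\cQ_1$-algebra; it is in particular an $A_\infty$-algebra. By functoriality, $\cE_n$-dendriform algebras are $\cD_n$-algebras, dg Zinbiel algebras are $\cD_\infty$-algebras, and $\cD_n$-algebras are $\cD_m$-algebras for $m\leq n$. All these restrictions are compatible.

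\begin{remark}\label{rem:Dn}
For a connected cooperad $\mathcal{C}$ we have $\Sp(\mathrm{Cobar}\,\mathcal{C})=\mathrm{Cobar}(\mathcal{C}\otimes\mathcal{P}erm^*)$, where $\mathcal{P}erm(r)=k^r$ is the permutative operad and the tensor product is taken arity by arity. Indeed both sides are free on the generators $c^{(i)}$ and have the same differential. Up to quasi-isomorphism we may replace $\mathrm{Bar}\,\cE_1$ and $\mathrm{Bar}\,\cE_\infty$ in this formula by the Koszul duals of $\mathcal{A}s$ and $\mathcal{C}om$ \cite{Fr04}. Since $\mathcal{A}s\otimes\mathcal{P}erm=\mathcal{D}ias$ and $\mathcal{L}ie\otimes\mathcal{P}erm=\mathcal{L}eib$ (cf. \cite{Cha}), we get $\cD_1\simeq\mathcal{D}end_\infty$ and $\cD_\infty\simeq\mathcal{Z}inb_\infty$. These two equivalences explain the definition, and are not used in the proofs.
\end{remark}

\section{Racks and interval algebras}

\paragraph{The nerve and the extended nerve.}
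A \textit{rack} is a set $X$ with a product $\rhd$ such that the maps $x\rhd-$ are bijective and $x\rhd(y\rhd z)=(x\rhd y)\rhd(x\rhd z)$. A group $G$ gives the rack $\Conj(G)$, with $x\rhd y=xyx^{-1}$. Bijectivity is not needed in Sections 2--4, which are therefore valid for shelves.

The \textit{nerve} $N(X)$ is the precubical set with $N(X)_m=X^m$ and faces
\begin{align*}
d_{i,0}(x_1,\dots,x_m)&=(x_1,\dots,x_{i-1},x_i\rhd x_{i+1},\dots,x_i\rhd x_m),\\
d_{i,1}(x_1,\dots,x_m)&=(x_1,\dots,x_{i-1},x_{i+1},\dots,x_m).
\end{align*}
The \textit{extended nerve} $E(X)$ has $E(X)_m=X^{m+1}$, and its faces are the maps $d_{i,\eta}$ with $i\leq m$. On $X^{m+1}$ the two remaining faces coincide:
$$
d_{m+1,0}=d_{m+1,1}=:\pi .
$$
The map $\pi$ forgets the last entry, and is a precubical map $E(X)\to N(X)$.

\paragraph{Interval algebras.}
An \textit{interval algebra} is a unital dg associative algebra $J$, with two unital morphisms $\ev_0,\ev_1:J\to k$ and an element $t$ of degree $0$ such that $\ev_0(t)=0$ and $\ev_1(t)=1$. We put $\bar J=\ker\ev_0\cap\ker\ev_1$. As a graded module,
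\begin{equation}\label{eq:J}
J=k1\oplus kt\oplus\bar J .
\end{equation}
The subalgebra $\bar J_+=k1\oplus\bar J$, on which $\ev_0=\ev_1$, plays the role of the circle.

\begin{example}
Cochains, forms and noncommutative forms.
\begin{itemize}
\item The algebra $C$ of normalized cochains of the $1$-simplex has a basis $v_0,v_1,\theta$. The $v_\eta$ are orthogonal idempotents with sum $1$, and $v_0\theta=\theta=\theta v_1$, $dv_1=\theta$, $t=v_1$. Here $\bar C=k\theta$.
\item $\Omega=k[t]\oplus k[t]dt$ is the commutative algebra of polynomial forms.
\item $T=k\langle t,dt\rangle$ is the free unital dg algebra on $t$. It has surjective morphisms of interval algebras $C\leftarrow T\to\Omega$.
\end{itemize}
\end{example}

\paragraph{Cochains with values in an interval algebra.}
We imitate Sullivan's construction of polynomial forms \cite{Sul}. Let $K$ be a precubical set and $W$ a complex. An element of degree $q$ of the complex $J(K;W)$ is a family of elements $\omega_c\in J^{\otimes m}\otimes W$ of degree $q$, indexed by the cubes $c\in K_m$ ($m\geq0$), such that
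$$
\ev_{i,\eta}(\omega_c)=\omega_{d_{i,\eta}c}.
$$
Here $\ev_{i,\eta}$ applies $\ev_\eta$ to the $i$-th factor. The functor $J(K;-)$ is additive and preserves chain homotopies. We write $J(K)=J(K;k)$, and $\widetilde J(K)\subseteq J(K)$ for the families which vanish on the vertices. These are dg algebras, the operations being performed cube by cube.

For $J=C$, a family of degree $q$ is the same thing as a function $f:K_q\to k$. The value $f(c)$ is the coefficient of $\theta^{\otimes q}$ in $\omega_c$, and on a cube of higher dimension the coefficient of a basis tensor is the value of $f$ on the corresponding face. The sign rule gives
\begin{equation}\label{eq:cup}
df=\sum_i(-1)^i(f\circ d_{i,0}-f\circ d_{i,1}),\qquad
(fg)(c)=\sum_{U\amalg V}\sgn(U,V)\,f(d_{V,0}c)\,g(d_{U,1}c).
\end{equation}
The second sum runs over the partitions of the set of coordinates of $c$ with $|U|=|f|$ and $|V|=|g|$. The sign is that of the corresponding shuffle, and $d_{V,\eta}$ sets the coordinates in $V$ equal to $\eta$. In particular
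$$
\widetilde C(N(X))=\CR(X,k).
$$
The products $f\succ g$ and $f\prec g$ of \cite[Section 4]{Cov12} are the parts of the sum \eqref{eq:cup} in which the last coordinate belongs to $V$ and to $U$ respectively.

If $K$ also has degeneracies $s_i$, we call a family \textit{normalized} when $\omega_{s_ic}$ is obtained from $\omega_c$ by inserting $1$ in the $i$-th place. For $J=C$ this means that $f$ vanishes on the degenerate cubes.

\begin{lemma}\label{lem:compare}
If $\Q\subseteq k$, the morphisms $\widetilde C(K)\leftarrow\widetilde T(K)\to\widetilde\Omega(K)$ are chain homotopy equivalences. The same is true for the subalgebras of normalized families.
\end{lemma}

\begin{proof}
Let $\rho:T\to J$ be one of the two surjections. Over $\Q$ it is a quasi-isomorphism, since both sides have cohomology $\Q1$. It is the sum of the identity of $\Q1$ and of a surjective quasi-isomorphism between the kernels of $\ev_0$. So there are a chain section $s$ and a homotopy $h:T\to\ker\rho$ with
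$$
1-s\rho=dh+hd,\qquad s(1)=1,\qquad h(1)=0.
$$
We extend them to $k$. Since $\rho$ commutes with the evaluations, $\ev_\eta s=\ev_\eta$ and $\ev_\eta h=0$. Therefore the maps
$$
s^{\otimes m}\qquad\text{and}\qquad\sum_{i=1}^m(s\rho)^{\otimes(i-1)}\otimes h\otimes 1^{\otimes(m-i)}
$$
commute with the $\ev_{i,\eta}$ and with the insertions of $1$. Applied cube by cube, they give a section of $\widetilde T(K)\to\widetilde J(K)$ and the required homotopy.
\end{proof}

\paragraph{The shift isomorphism.}
Let $\omega\in\widetilde J(N(X))$. For $c\in E(X)_m=N(X)_{m+1}$ we define three elements of $J^{\otimes m}\otimes J$ by
$$
(\mu\omega)_c:=\omega_c,\qquad(\pi^*\omega)_c:=\omega_{\pi c}\otimes1,\qquad(\nabla\omega)_c:=\omega_c-\omega_{\pi c}\otimes1 .
$$
Both $\ev_{m+1,0}$ and $\ev_{m+1,1}$ kill $(\nabla\omega)_c$, so this element lies in $J^{\otimes m}\otimes\bar J$ by \eqref{eq:J}. We obtain an injective morphism of dg algebras
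$$
\mu=\pi^*+\nabla:\ \widetilde J(N(X))\longrightarrow J(E(X);\bar J_+)=J(E(X))\oplus J(E(X);\bar J).
$$
For $J=C$ the next lemma is the shift of \cite[Theorem 5.14]{FRS}.

\begin{lemma}\label{lem:shift}
The map $\nabla:\widetilde J(N(X))\to J(E(X);\bar J)$ is an isomorphism of complexes, with inverse
\begin{equation}\label{eq:inverse}
(\nabla^{-1}a)_{(x_1,\dots,x_m)}=\sum_{i=1}^m a_{(x_1,\dots,x_i)}\otimes1^{\otimes(m-i)} .
\end{equation}
\end{lemma}

\begin{proof}
The map $\nabla$ commutes with the differentials. Let us check that \eqref{eq:inverse} defines a compatible family. Put $c=(x_1,\dots,x_m)$ and apply $\ev_{l,\eta}$ to the $i$-th term.
\begin{itemize}
\item If $i<l$ we get the $i$-th term for $d_{l,\eta}c$, because this face does not change $x_1,\dots,x_i$.
\item If $i=l$ we get $0$, because the $i$-th factor lies in $\bar J$.
\item If $i>l$ we get the $(i-1)$-th term for $d_{l,\eta}c$, because $a$ is compatible with the faces of $E(X)$.
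\end{itemize}
Applying $\nabla$ to this family leaves the last term, which is $a_c$. Conversely, for $a=\nabla\omega$ the sum telescopes to $\omega_c$, since $\omega$ vanishes on the vertex.
\end{proof}

\paragraph{From the circle to racks.}
Suppose that the product of $J$ extends to a unital $\cE_n$-algebra structure for which $\ev_0$ and $\ev_1$ are morphisms. For $n=1$ this is no condition. For any unital $\cE_n$-algebra $W$, the maps $\ev_{i,\eta}$ are morphisms between the $\cE_n$-algebras $J^{\otimes m}\otimes W$. So $J(K;W)$ and $\widetilde J(K)$ are $\cE_n$-algebras, and $\mu$ is a morphism of $\cE_n$-algebras.

\begin{proposition}\label{prop:circle}
An $\cE_n$-dendriform structure on the $\cE_n$-algebra $\bar J$ induces an $\cE_n$-dendriform structure on the $\cE_n$-algebra $\widetilde J(N(X))$. The construction is natural in $X$ and in $J$ with its given structures, and commutes with restriction to smaller values of $n$.
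\end{proposition}

\begin{proof}
Adjoining units to $j:\bar J\to\bar J[\eps]$ gives a morphism $j_+:\bar J_+\to W:=\bar J_+\oplus\bar J\eps$. The operations of $W$ are homogeneous for the weight, and hence so are those of
$$
J(E(X);W)=J(E(X);\bar J_+)\oplus J(E(X);\bar J)\eps .
$$
Put $B=\widetilde J(N(X))$ and consider the chain map
$$
B[\eps]\longrightarrow J(E(X);W),\qquad\alpha+\beta\eps\longmapsto\mu\alpha+(\nabla\beta)\eps .
$$
By Lemma \ref{lem:shift} it is injective, and its image is the sum of the subalgebra $\mu(B)$ and of the whole part of weight $1$. This image is a subalgebra. It gives $B[\eps]$ an $\cE_n$-algebra structure satisfying (a). The morphism induced by $j_+$ sends $\mu\alpha=\pi^*\alpha+\nabla\alpha$ to $\mu\alpha+(\nabla\alpha)\eps$, which proves (b). All the steps are natural.
\end{proof}

Take $n=1$ and give $\bar J$ the left structure of Example \ref{ex:split}. Then $\widetilde J(N(X))$ becomes a dg dendriform algebra, functorially in the interval algebra $J$. Its products are determined by
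\begin{equation}\label{eq:products}
\nabla(\alpha\succ\beta)=(\pi^*\alpha+\nabla\alpha)\cdot\nabla\beta,\qquad\nabla(\alpha\prec\beta)=\nabla\alpha\cdot\pi^*\beta .
\end{equation}

\begin{lemma}\label{lem:Covez}
For $J=C$, the products \eqref{eq:products} are Covez's products on $\CR(X,k)$.
\end{lemma}

\begin{proof}
The element $(\nabla\beta)_c$ is the part of $\beta_c$ whose last factor is $\theta$. In particular $\nabla$ does not change the coefficient of $\theta\otimes\dots\otimes\theta$. By \eqref{eq:products}, $\alpha\succ\beta$ is therefore the part of the sum \eqref{eq:cup} in which the last coordinate belongs to $V$. The remaining part is $\alpha\beta-\alpha\succ\beta=\alpha\prec\beta$.
\end{proof}

\section{An $\cE_2$-dendriform algebra structure on $\CR(X,k)$}

In this section $k$ is arbitrary.

\paragraph{The cochains of the circle.}
We use two results of Berger and Fresse \cite{BF}, which are also recalled in \cite[\S 0.1]{Fr11}.
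\begin{enumerate}
\item The cup product on the normalized cochains of a simplicial set extends naturally to a unital $\cE_\infty$-algebra structure. This applies to $C$, and $\ev_0,\ev_1$ are morphisms.
\item On the reduced cochains $\bar C=k\theta$ of the circle, a sequence $(w_0,\dots,w_d)\in\cE_\infty(r)$ acts by zero unless $(w_0(1),\dots,w_d(1))$ is a permutation of $(1,\dots,r)$. In that case it sends $\theta^{\otimes r}$ to $\pm\theta$.
\end{enumerate}
The following lemma is a case of Mandell's observation \cite[\S 0.1]{Fr11}.

\begin{lemma}\label{lem:Mandell}
For every associative algebra $M$, the complex $\bar C\otimes M$ is an $\cE_2$-algebra, functorially in $M$. For $M=k$ this is the given structure on $\bar C$.
\end{lemma}

\begin{proof}
The diagonal \eqref{eq:diag}, followed by the action on $\bar C$, is a morphism of operads $\cE_2\to\mathrm{End}_{\bar C}\otimes\cE_2$. In arity $r$, the only term of $\Delta(w_0,\dots,w_d)$ which can survive is
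$$
(w_0,\dots,w_{r-1})\otimes(w_{r-1},\dots,w_d),
$$
and it survives only if each letter comes first in one of $w_0,\dots,w_{r-1}$. Then any two letters have already changed order along $(w_0,\dots,w_{r-1})$. As we are in $\cE_2$, they do not change order again. So the morphism takes its values in $\mathrm{End}_{\bar C}\otimes\cE_1$, which acts on $\bar C\otimes M$. The last assertion is the counit property of $\Delta$.
\end{proof}

\paragraph{The structure on rack cochains.}
We can now split the operations of the circle, and hence those of any rack.

\begin{theorem}\label{thm:E2}
Let $X$ be a rack and $k$ a commutative ring. The products $\succ$ and $\prec$ extend, naturally in $X$, to an $\cE_2$-dendriform algebra structure on $\CR(X,k)$. In particular $\CR(X,k)$ is a $\cD_2$-algebra.
\end{theorem}

\begin{proof}
Give the algebra $k$ its left structure. The associative algebra $M=k[\eps]$ then has a basis $u,\eps$ with
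$$
uu=u,\qquad u\eps=\eps,\qquad\eps u=\eps\eps=0,
$$
and $1\mapsto u$ and $1\mapsto u+\eps$ are morphisms $k\to M$. By Lemma \ref{lem:Mandell}, $\bar C[\eps]=\bar C\otimes M$ is an $\cE_2$-algebra. Its operations are homogeneous because the product of $M$ is, and the two morphisms give the inclusion of $\bar C$ and the map $j$. So $\bar C$ is an $\cE_2$-dendriform algebra, and Proposition \ref{prop:circle} applies.

The product of $\bar C[\eps]$ is zero for degree reasons. Hence the underlying dendriform structure of $\bar C$ is its left structure, and by Lemma \ref{lem:Covez} we have extended Covez's products.
\end{proof}

\begin{remark}
The cycle $z=(12,21)+(21,12)$ of $\cE_2(2)$ is a boundary in $\cE_3(2)$. For $1$-cocycles $f,g$ the construction gives $z(f,g\eps)=\pm\phi\,\eps$, where $\phi(x)=f(x)g(x)$. So for non-empty $X$ this particular $\cD_2$-structure does not extend to $\cD_3$, even over $\Q$. The next section extends the dendriform structure in a different way.
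\end{remark}

\section{A differential graded Zinbiel algebra in characteristic zero}

In this section $\Q\subseteq k$.

\paragraph{The Zinbiel model.}
The form $dt$ spans a subcomplex of $\bar\Omega$. We define
$$
ZR(X,k):=\nabla^{-1}\big(\Omega(E(X);k\,dt)\big)\ \subseteq\ \widetilde\Omega(N(X)).
$$

\begin{theorem}\label{thm:Zinbiel}
Let $X$ be a rack and $k$ a commutative $\Q$-algebra. Then $ZR(X,k)$ is a dg Zinbiel algebra, and there are natural quasi-isomorphisms of dg dendriform algebras
$$
\CR(X,k)\longleftarrow\widetilde T(N(X))\longrightarrow\widetilde\Omega(N(X))\longleftarrow ZR(X,k).
$$
\end{theorem}

\begin{proof}
We give the first three complexes the products \eqref{eq:products}. On $\CR(X,k)$ these are Covez's products, by Lemma \ref{lem:Covez}. The first two arrows are dendriform morphisms by functoriality in $J$, and quasi-isomorphisms by Lemma \ref{lem:compare}.

$\bullet$ \textit{The inclusion is a quasi-isomorphism.} The differential maps the polynomials vanishing at $0$ and $1$ bijectively onto the $1$-forms with integral zero over $[0,1]$. Thus $\bar\Omega$ is the direct sum of $k\,dt$ and of a contractible complex. The functor $\Omega(E(X);-)$ preserves chain homotopies, and $\nabla$ is an isomorphism.

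$\bullet$ \textit{$ZR(X,k)$ is a Zinbiel subalgebra.} Let $\alpha,\beta\in ZR(X,k)$. Since $dt\cdot dt=0$, we have $\nabla\alpha\cdot\nabla\beta=0$, and \eqref{eq:products} becomes
$$
\nabla(\alpha\succ\beta)=\pi^*\alpha\cdot\nabla\beta,\qquad\nabla(\beta\prec\alpha)=\nabla\beta\cdot\pi^*\alpha .
$$
Both right-hand sides lie in $\Omega(E(X);k\,dt)$, so $ZR(X,k)$ is a dendriform subalgebra. The algebras $\Omega^{\otimes m}$ are graded commutative, so $\alpha\succ\beta=(-1)^{|\alpha||\beta|}\beta\prec\alpha$.
\end{proof}

\paragraph{Explicit formula for the Zinbiel product.}
The map $a\mapsto\nabla^{-1}(a\otimes dt)$ identifies the polynomial $q$-forms on the extended rack space with $ZR^{q+1}(X,k)$, and commutes with $d$. Such a form is a compatible family of $q$-forms $a_{(x_1,\dots,x_{m+1})}$ in the variables $t_1,\dots,t_m$. By \eqref{eq:inverse} the product is
$$
a\succ b=R(a)\wedge b,\qquad\text{where}\qquad R(a)_{(x_1,\dots,x_{m+1})}=\sum_{i=1}^m a_{(x_1,\dots,x_i)}\wedge dt_i .
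$$

\begin{remark}
Separating the terms $i<l$ and $i>l$ in a product of two such sums gives
$$
R(a)\wedge R(b)=R\big(R(a)\wedge b\big)+(-1)^{(q+1)(q'+1)}R\big(R(b)\wedge a\big)
$$
for a $q$-form $a$ and a $q'$-form $b$. So $R$ is a Rota--Baxter operator of degree $1$ on a commutative algebra, and the formula for $\succ$ is a graded case of M. Aguiar's construction \cite{Agu}. A Rota--Baxter identity for the cup product of the extended rack space is due to Clauwens \cite{Cla}. Differential forms on the rack spaces of smooth quandles were used in \cite{Nos18}.
\end{remark}

\section{The morphism from group cochains to rack cochains}

\paragraph{The cubical nerve of a group.}
Let $G$ be a group and $X=\Conj(G)$. The \textit{cubical nerve} $N^\square(G)$ has as $m$-cubes the functors from the poset of subsets of $\{1,\dots,m\}$ to $G$. It has faces and degeneracies. We write $J_\square(G)$ for the algebra of normalized families in $\widetilde J(N^\square(G))$, and $C_\Delta(G)$ for the algebra of normalized group cochains of positive degree with values in $k$.

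A cube $F$ and a permutation $\sigma$ give a simplex $F\sigma$, by restriction to the chain of subsets $\{\sigma(1),\dots,\sigma(i)\}$. By its definition in \cite[Section 5]{Cov12}, Covez's morphism is $S=\iota^*\circ\Sigma$. Here $\iota:N(X)\to N^\square(G)$ is a natural precubical map, and $\Sigma$ is the chain map
$$
(\Sigma f)(F)=\sum_\sigma\sgn(\sigma)\,f(F\sigma).
$$
The following fact is classical.

\begin{lemma}\label{lem:Sigma}
The map $\Sigma:C_\Delta(G)\to C_\square(G)$ is a quasi-isomorphism of dg algebras.
\end{lemma}

\begin{proof}
The simplices of a degenerate cube are degenerate, so $\Sigma f$ is normalized. A permutation $\sigma$ is the same as a shuffle $(U,V)$ of a given type together with permutations of $U$ and $V$. The front and back faces of $F\sigma$ are then the corresponding simplices of $d_{V,0}F$ and $d_{U,1}F$. By \eqref{eq:cup}, $\Sigma$ is multiplicative; this is the change of variables used in \cite{Cov12}.

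Let $Y$ be the cubical set whose $m$-cubes are all the maps $\{0,1\}^m\to G$. The group $G$ acts freely on $Y$ with quotient $N^\square(G)$. Send a cube $c$ to the cube whose face $d_{1,1}$ is $c$ and whose face $d_{1,0}$ is constant equal to $1$. This contracts the normalized chains of $Y$ onto $\Z$, so these chains are a free $\Z[G]$-resolution of $\Z$. The map $\Sigma$ is induced by a morphism from this resolution to the normalized bar resolution, hence is a quasi-isomorphism.
\end{proof}

\paragraph{$S$ and the commutative structures.}
The Zinbiel algebra $ZR(X,k)$ is a commutative dg algebra for the sum of $\succ$ and $\prec$.

\begin{theorem}\label{thm:S}
Let $G$ be a group and $X=\Conj(G)$.
\begin{enumerate}
\item For any $k$, the morphism $S:C_\Delta(G)\to\CR(X,k)$ is the composite of the quasi-isomorphism $\Sigma$ and of a morphism of $\cE_2$-algebras $C_\square(G)\to\CR(X,k)$, the target having the structure of Theorem \ref{thm:E2}.
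\item If $\Q\subseteq k$, there is a natural morphism of commutative dg algebras $A(G)\to ZR(X,k)$ which is joined to $S$ by a natural zigzag of quasi-isomorphisms in the category of morphisms of dg associative algebras.
\end{enumerate}
\end{theorem}

\begin{proof}
1. Inserting $1$ is a morphism of $\cE_2$-algebras $C^{\otimes m}\to C^{\otimes(m+1)}$, so $C_\square(G)$ is an $\cE_2$-subalgebra of $\widetilde C(N^\square(G))$. The map $\iota^*$ is a morphism because the operations are performed cube by cube.

2. Put $B=\widetilde\Omega(N(X))$. By Lemmas \ref{lem:Sigma} and \ref{lem:compare}, $S$ is joined to $\iota^*:\Omega_\square(G)\to B$. Consider the commutative dg algebra
$$
A'=\{(a,\gamma)\in\Omega_\square(G)\times(\Omega\otimes B)\mid\ev_0\gamma=\iota^*a\}.
$$
The map $a\mapsto(a,1\otimes\iota^*a)$ is a quasi-isomorphism $\Omega_\square(G)\to A'$, since $\ker(\ev_0:\Omega\to k)$ is contractible. Its composite with $(a,\gamma)\mapsto\ev_1\gamma$ is $\iota^*$. This last map $A'\to B$ is surjective, because it sends $(0,t\otimes b)$ to $b$. Let $A(G)\subseteq A'$ be the preimage of $ZR(X,k)$. Then $A'/A(G)\cong B/ZR(X,k)$ is acyclic by Theorem \ref{thm:Zinbiel}. The zigzag is completed by
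$$
\big(\Omega_\square(G)\to B\big)\longrightarrow\big(A'\to B\big)\longleftarrow\big(A(G)\to ZR(X,k)\big).
$$
\end{proof}

\section{An obstruction in positive characteristic}

Let $\As(X)$ be the group with generators $e_x$ ($x\in X$) and relations $e_xe_y=e_{x\rhd y}e_x$. For $X=\Conj(G)$ it surjects onto $G$. Let $U_3(\Z/4)$ be the group of upper unitriangular $3\times3$ matrices over $\Z/4$.

\begin{theorem}\label{thm:no}
Let $X$ be a finite rack and $p$ a prime which is not invertible in $k$. Suppose that one of the following holds:
\begin{enumerate}
\item $p$ is odd and $\As(X)$ surjects onto a non-abelian finite $p$-group,
\item $p=2$ and $X=\Conj(U_3(\Z/4))$.
\end{enumerate}
Then $\CR(X,k)$ is not quasi-isomorphic, as a homotopy associative algebra, to a $\cD_3$-algebra. If $k$ is a field, it is not quasi-isomorphic to a commutative dg algebra either.
\end{theorem}

Until the proof of this theorem, $k$ is a field of characteristic $p$.

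\paragraph{The bar construction.}
Let $B$ be a homotopy associative algebra with $H^i(B)=0$ for $i\leq0$, and let $\cH(B)$ be the cohomology in degree $0$ of its bar construction. This coalgebra is invariant under quasi-isomorphisms. Computing it with a minimal $A_\infty$-model shows that it is a subcoalgebra of the tensor coalgebra on $H^1(B)$ which contains $k\oplus H^1(B)$. So it is conilpotent, and its space of primitive elements is naturally $H^1(B)$.

We use the following standard fact: \textit{if $B$ is a $\cQ_3$-algebra, the coalgebra $\cH(B)$ is a commutative bialgebra, naturally in $B$.} Indeed, by the additivity theorem \cite[Theorem 5.1.2.2]{Lur}, the augmented $E_3$-algebra $B_+$ is an $E_2$-algebra in augmented $E_1$-algebras. It is therefore a commutative monoid in the homotopy category of augmented dg algebras. The cohomology of the bar construction is a symmetric monoidal functor from this category to graded coalgebras.

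\begin{lemma}\label{lem:Frobenius}
Suppose that $k$ is infinite. If $B$ is a $\cD_3$-algebra with $H^i(B)=0$ for $i\leq0$, then $\xi^p=0$ for every primitive element $\xi$ of $\cH(B)$.
\end{lemma}

\begin{proof}
In a commutative bialgebra the map $F(\xi)=\xi^p$ preserves the primitive elements, is additive, and satisfies $F(\lambda\xi)=\lambda^pF(\xi)$. We apply its naturality to the morphisms of $\cQ_3$-algebras $j_\lambda$ of \eqref{eq:jlambda}. In $H^1(B[\eps])=H^1(B)\oplus H^1(B)\eps$ we find
$$
F(\xi)+\lambda\,F(\xi)\eps=j_\lambda F(\xi)=F(\xi+\lambda\,\xi\eps)=F(\xi)+\lambda^pF(\xi\eps).
$$
This holds for infinitely many $\lambda$, so the coefficient $F(\xi)\eps$ of $\lambda$ is zero.
\end{proof}

\paragraph{From racks to finite $p$-groups.}
Let $P$ be a finite $p$-group and $\aug:k[P]\to k$ the augmentation. We say that a homomorphism $\xi:P\to(k,+)$ is \textit{integrable} if there is a derivation $\delta$ of the algebra $k[P]$ such that
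$$
\delta^p=0\qquad\text{and}\qquad\aug(\delta g)=\xi(g)\quad\text{for all }g\in P .
$$

Let $X$ be a finite rack and $m\geq1$ a multiple of the orders of all the permutations $x\rhd-$. The kernel of the action of $\As(X)$ on $X$ is central and of finite index, and it contains the elements $e_x^m$. By Schur's theorem the commutator subgroup of $\As(X)$ is finite. Hence the group $\Gamma=\As(X)/\langle e_x^{pm}\mid x\in X\rangle$ is finite. We denote by $P(X,m)$ its largest $p$-quotient.

\begin{lemma}\label{lem:integrable}
Suppose that the coalgebra $\cH=\cH(\CR(X,k))$ has a bialgebra structure in which $\xi^p=0$ for all primitive $\xi$. Then every homomorphism $P(X,m)\to k$ is integrable.
\end{lemma}

\begin{proof}
The bar construction of $\CR(X,k)$ is zero in negative degrees, and in degree $0$ it is the tensor coalgebra on $k^X$. For $1$-cochains, \eqref{eq:cup} reads
$$
df(x,y)=f(y)-f(x\rhd y),\qquad(fg)(x,y)=f(x)g(y)-f(x\rhd y)g(x).
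$$
So the dual algebra $\Lambda=\cH^*$ is the quotient of the algebra $k\langle\langle z_x\mid x\in X\rangle\rangle$ of noncommutative power series by the closed ideal generated by the elements
$$
z_y-z_{x\rhd y}+z_xz_y-z_{x\rhd y}z_x=(1+z_x)(1+z_y)-(1+z_{x\rhd y})(1+z_x).
$$
(Depending on the sign convention for the bar differential, one first replaces each $z_x$ by $-z_x$.) Setting $e_x=1+z_x$ identifies $\Lambda$ with the completion of $k[\As(X)]$ at its augmentation ideal.

Put $P=P(X,m)$, and let $I\subseteq\Lambda$ be the closed ideal generated by the elements $e_x^{pm}-1$. Then $\Lambda/I$ is the completion of $k[\Gamma]$. This completion is $k[P]$, because the elements of order prime to $p$ become trivial in it and the augmentation ideal of $k[P]$ is nilpotent. A derivation kills the $p$-th power of any central element, so every continuous derivation of $\Lambda$ preserves $I$.

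A homomorphism $\xi:P\to k$ gives a continuous linear form on $\Lambda$ with $\xi(ab)=\xi(a)\aug(b)+\aug(a)\xi(b)$, that is, a primitive element of $\cH$. Multiplication by $\xi$ is a coderivation of $\cH$ whose $p$-th power is zero. Its transpose $\delta$ is a continuous derivation of $\Lambda$ with $\delta^p=0$ and $\aug\circ\delta=\xi$. It descends to $k[P]$.
\end{proof}

\paragraph{Derivations and transfers.}
Let $\delta$ be a derivation of $k[P]$. The map $c(g)=\delta(g)g^{-1}$ is a $1$-cocycle with values in $k[P]$, for the action by conjugation. It is a sum of cocycles $c_\kappa:P\to k[\kappa]$ indexed by the conjugacy classes $\kappa$. Each $\chi_\kappa=\aug\circ c_\kappa$ is a homomorphism $P\to k$, and $\aug(\delta g)=\sum_\kappa\chi_\kappa(g)$.

Let $P_h$ be the centralizer of an element $h\in\kappa$. Under Shapiro's isomorphism $H^1(P,k[\kappa])\cong\mathrm{Hom}(P_h,k)$ the augmentation becomes the corestriction \cite[III.9]{Bro}. So
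\begin{equation}\label{eq:transfer}
\chi_\kappa=\varphi\circ\Ver_{P\to P_h}\quad\text{for some homomorphism }\varphi:P_h\to k,
\end{equation}
where $\Ver$ is the transfer between the abelianizations. Recall that transfers are transitive. We write $[a,b]=aba^{-1}b^{-1}$, and $\Phi(P)$ for the Frattini subgroup, on which every homomorphism $P\to k$ vanishes.

\begin{lemma}\label{lem:Ver}
Let $M$ be a normal subgroup of a finite $p$-group $H$, such that $H/M$ is cyclic of order $q>2$, generated by the class of $a$. Suppose that $a$ commutes with $[a,b]$ for all $b\in M$. Then for every homomorphism $\varphi:M\to k$, the map $\varphi\circ\Ver_{H\to M}$ vanishes on $M$ and takes the value $\varphi(a^q)$ at $a$.
\end{lemma}

\begin{proof}
With the powers of $a$ as a transversal, $\Ver(a)=a^q$ and $\Ver(b)=\prod_{i=0}^{q-1}a^iba^{-i}$. Since $a^iba^{-i}=[a,b]^ib$, we get $\varphi(\Ver\, b)=q\varphi(b)+\binom q2\varphi([a,b])$. Both integers are divisible by $p$.
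\end{proof}

\begin{lemma}\label{lem:K}
Let $K$ be a proper subgroup of $P$ containing $\Phi(P)$. Suppose that, for every derivation and every class $\kappa\not\subseteq K$, the homomorphism $\chi_\kappa$ vanishes on $K$ and on $\kappa$. Then $P$ has a non-integrable homomorphism to $k$.
\end{lemma}

\begin{proof}
The group $P/K$ is elementary abelian and non-trivial. Choose a non-zero homomorphism $\xi:P/K\to k$, and suppose that $\delta$ integrates it. Let $\ell:k[P]\to k$ be the linear form equal to $1$ on $K$ and to $0$ on $P\setminus K$. Each conjugacy class lies in a single coset of $K$, so
$$
\ell(\delta g)=\sum_{\kappa\subseteq Kg^{-1}}\chi_\kappa(g).
$$
If $g\notin K$, every class in this sum lies outside $K$, and $g$ is in the subgroup generated by $K$ and $\kappa$. So every term is zero. If $g\in K$, the classes missing from the sum contribute zero, so the sum is $\xi(g)=0$. Therefore $\ell\circ\delta=0$.

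Now choose $g$ with $\xi(g)\neq0$, and put $y=(g-1)^{p-1}$ and $w=\delta^{p-1}(y)$. By the Leibniz rule, $\aug(w)=(p-1)!\,\xi(g)^{p-1}\neq0$. The algebra $k[P]$ is local, so $w$ is invertible. Since $\delta w=0$, we have $\delta\big(w^{-1}\delta^{p-2}(y)\big)=1$. This contradicts $\ell(1)=1$.
\end{proof}

\begin{lemma}\label{lem:groups}
Let $P$ be a non-abelian finite $p$-group. If $p=2$, suppose that $P/Z(P)\cong(\Z/4)^2$. Then $P$ has a non-integrable homomorphism to $k$.
\end{lemma}

\begin{proof}
We argue by induction on $|P|$ and distinguish three cases. The first one covers $p=2$.

$\bullet$ \textit{$P$ has nilpotency class $2$.} Take $K=Z(P)\Phi(P)$, which is a proper subgroup. Let $h\notin K$, with class $\kappa$. If $p$ is odd, let $M$ be a maximal subgroup containing $P_h$. If $p=2$, complete $h$ to a basis $(h,a)$ of $P/Z(P)$. A power of $a$ which commutes with $h$ is central, so $M:=P_h=\langle h\rangle Z(P)$ has a cyclic quotient of order $4$ in $P$. In both cases $\chi_\kappa$ factors through $\Ver_{P\to M}$ by \eqref{eq:transfer}, and Lemma \ref{lem:Ver} shows that it vanishes on $M$. As $M$ contains $\kappa$ and $Z(P)$, Lemma \ref{lem:K} applies.

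$\bullet$ \textit{$p$ is odd and $P$ has a non-central normal elementary abelian subgroup $A$.} Take for $K$ a maximal subgroup containing the centralizer of $A$. Let $h\notin K$, with class $\kappa$. The $p$-group $P_h$ acts on the non-trivial $p$-group $A/(A\cap P_h)$, so it fixes a non-trivial element. This gives $a\in A\setminus P_h$ with $[a,P_h]\subseteq A\cap P_h$. Then $P_h$ is normal of index $p$ in $H=\langle a\rangle P_h$. Since $A$ is abelian and $a^p=1$, Lemma \ref{lem:Ver} gives $\varphi\circ\Ver_{H\to P_h}=0$ for every $\varphi$. So $\chi_\kappa=0$ by \eqref{eq:transfer}, and Lemma \ref{lem:K} applies.

$\bullet$ \textit{$p$ is odd, $P$ has class at least $3$, and all its normal elementary abelian subgroups are central.} We use a theorem of Alperin \cite{Alp}: for odd $p$, a maximal normal elementary abelian subgroup of a $p$-group contains every element of order $p$ which centralizes it. Here it shows that all the elements of order $p$ are central. Hence the elements of order at most $p$ in $[P,P]$ form a non-trivial central subgroup $L$, and $P/L$ is non-abelian. By induction, it is enough to prove that every derivation of $k[P]$ descends to $k[P/L]$.

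We first show that the sum of the elements of a non-central class $\kappa$ is zero in $k[P/L]$. Let $h\in\kappa$, and choose $a\notin P_h$ which normalizes $P_h$ and satisfies $a^p\in P_h$. Write the group $Z(P_h)$ additively, and write $1+\tau$ for conjugation by $a$ on it. Then $(1+\tau)^p=1$. Moreover $\tau$ kills the elements of order $p$, so it lowers the order of every non-zero element. The element $\gamma=\tau(h)=[a,h]$ is non-zero and satisfies
$$
p\gamma+\sum_{i=2}^{p-1}\binom pi\tau^{i-1}\gamma+\tau^{p-1}\gamma=0 .
$$
Suppose that $\gamma$ has order $p^s$ with $s\geq2$. Then the first term has order $p^{s-1}$, and, as $p\geq3$, all the others have order at most $p^{s-2}$. This is impossible. So $\gamma$ has order $p$ and lies in $L$. As $\gamma$ is central and $\gamma h\in\kappa$, the class $\kappa$ is a union of cosets of $\langle\gamma\rangle$, and its sum is zero in $k[P/L]$.

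Let $z\in L$. Since $z$ is central, the cocycle relation shows that $c_\kappa(z)$ is invariant under conjugation. It is therefore a multiple of the sum of $\kappa$. If $\kappa$ is not central, it vanishes in $k[P/L]$. If $\kappa=\{h\}$, then $c_\kappa(z)=\chi_\kappa(z)h=0$, because $z\in[P,P]$. Thus $\delta(z-1)$ lies in the kernel of $k[P]\to k[P/L]$. This kernel is generated by the elements $z-1$, so $\delta$ preserves it.
\end{proof}

\paragraph{Proof of the obstruction.}
We return to an arbitrary ring $k$.

\begin{proof}[Proof of Theorem \ref{thm:no}]
We first choose $m$ so that $P=P(X,m)$ satisfies the hypothesis of Lemma \ref{lem:groups}. In case 1, we take $m$ divisible also by the order of the given non-abelian $p$-group, which is then a quotient of $P$. In case 2, put $G=U_3(\Z/4)$ and $m=|G|$, so that $P$ surjects onto $G$. The preimage of $Z(G)$ in $\As(X)$ acts trivially on $X$, hence is central. Therefore $P/Z(P)\cong G/Z(G)\cong(\Z/4)^2$.

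Suppose that $\CR(X,k)$ is quasi-isomorphic to a $\cD_3$-algebra $B$. If $k$ is an infinite field, then $\cH(\CR(X,k))\cong\cH(B)$ satisfies the hypothesis of Lemma \ref{lem:integrable}, by Lemma \ref{lem:Frobenius}. This contradicts Lemma \ref{lem:groups}.

In general there is a homomorphism from $k$ to an infinite field $k'$ of characteristic $p$. The components of $\cQ_1$ and $\cD_3$ are bounded complexes of free modules over the group rings of the symmetric groups, since they are spanned by trees decorated by such modules. So cofibrant algebras over these operads are cofibrant as complexes (cf. \cite[Chapter 12]{Fr09}). Replace $B$ by a cofibrant $\cD_3$-algebra, and choose a cofibrant $\cQ_1$-algebra $B'$ with quasi-isomorphisms $\CR(X,k)\leftarrow B'\to B$. The complex $\CR(X,k)=\CR(X,\Z)\otimes k$ is also cofibrant, being a direct sum of two-term complexes of free modules. The two quasi-isomorphisms are therefore chain homotopy equivalences, and they remain so after tensoring with $k'$. We are back to the previous case.

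Finally, let $k$ be a field and $B$ a commutative dg algebra quasi-isomorphic to $\CR(X,k)$. The shuffle product makes $\cH(B)$ a bialgebra, and $[b]^p=p!\,[b|\cdots|b]=0$ for every $1$-cocycle $b$. Lemmas \ref{lem:integrable} and \ref{lem:groups} give a contradiction again.
\end{proof}

\begin{corollary}\label{cor:nilpotent}
Let $G$ be a finite nilpotent group of odd order. The following conditions are equivalent.
\begin{enumerate}
\item $|G/Z(G)|$ is invertible in $k$.
\item $\CR(\Conj(G),k)$ is quasi-isomorphic, as a dg dendriform algebra, to a dg Zinbiel algebra.
\item $\CR(\Conj(G),k)$ is quasi-isomorphic, as a homotopy associative algebra, to a $\cD_3$-algebra.
\end{enumerate}
\end{corollary}

\begin{proof}
Let $Y$ be the set of conjugacy classes, with the trivial product $x\rhd y=y$. By \eqref{eq:cup}, $\CR(Y,k)$ is a Zinbiel algebra with zero differential. P. Etingof and M. Gra\~na proved that the cohomology of a finite rack is the tensor module on the functions on its set of orbits, as soon as the order of its group of inner automorphisms is invertible \cite[Section 4]{EG}. Under condition 1 this says that $\Conj(G)\to Y$ induces a quasi-isomorphism, which gives condition 2. Clearly 2 implies 3.

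If condition 1 fails, some prime $p$ dividing $|G/Z(G)|$ is not invertible in $k$. The Sylow $p$-subgroup of $G$ is then non-abelian. It is a quotient of $G$, hence of $\As(\Conj(G))$, and Theorem \ref{thm:no} shows that condition 3 fails.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
Condition (i) implies (ii) by Theorem \ref{thm:E2} if $n\leq2$, and by Theorem \ref{thm:Zinbiel} if $\Q\subseteq k$. Condition (ii) implies (iii) by forgetting structure. If (i) fails, then $n\geq3$ and some prime $p$ is not invertible in $k$. Take for $G$ any non-abelian finite $p$-group if $p$ is odd, and $U_3(\Z/4)$ if $p=2$. A $\cD_n$-algebra is a $\cD_3$-algebra, so (iii) fails by Theorem \ref{thm:no}.
\end{proof}

\end{document}
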